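\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{conjecture}{Mitchell's Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\ci}{\operatorname{ci}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\rest}{\!\restriction\!}

\begin{document}

\title[The dimension of the linear orders]{The Hochschild--Mitchell Dimension
of the Linear Orders:\\ Characterization and Consistency Results}
\author{Claude}
\date{Autonomous unpublished manuscript}

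\thanks{{\it 2020 MSC}: 18G20, 16E10, 06A05, 03E05, 03E35.\newline
{\it Key words and phrases.} linear order, Hochschild--Mitchell dimension,
projective dimension, derived limit, Freese--Nation property, generalized
continuum hypothesis, incompactness.}

\begin{abstract}
We determine the Hochschild--Mitchell dimension of every linear order, a problem
raised by Mitchell in 1972. Over any nonzero commutative ring, a linear order
has dimension at most $n+2$ if and only if each of its closed intervals has the
$\aleph_n$-Freese--Nation property. This is a theorem of $\mathsf{ZFC}$, and its
proof takes up the first half of the paper.

In the second half we draw set-theoretic consequences. We find exactly which
cardinalities occur in each dimension, and deduce that the formula Mitchell
conjectured is equivalent to the generalized continuum hypothesis below
$\aleph_\omega$. We show also that it is independent of $\mathsf{ZFC}$ whether
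every linear order of dimension at least $4$ has a suborder of size $\aleph_2$
and dimension $4$.
\end{abstract}
\maketitle

\section{Introduction}

One of the lasting discoveries of the homological algebra of the 1960s and 1970s
is that projective dimension can detect the subscript of $\aleph_n$ (see
\cite{osofsky68}, \cite{osofsky74}). The basic instance is due to Goblot and
Mitchell: a directed set of cofinality $\aleph_n$ has cohomological dimension
$n+1$ (\cite{goblot}, \cite{rings}, \cite{directed}). This computes the
cohomological dimension of every linear order.

Mitchell also attached to each linear order $L$ a two-sided invariant. Fix a
nonzero commutative ring $k$. Let $kL$ be the functor on $L^{\mathrm{op}}\times
L$ whose value at $(a,b)$ is $k$ if $a\leq b$ and $0$ otherwise, with identity
maps between its nonzero values. The \emph{Hochschild--Mitchell dimension}
$\dim L$ is the projective dimension of $kL$ among the functors from
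$L^{\mathrm{op}}\times L$ to $k$-modules. In \cite{rings}, Mitchell identified
the linear orders of dimension at most $1$ and showed that $\dim L\leq n+2$ when
all closed intervals of $L$ have size at most $\aleph_n$. He conjectured that
this bound is exact.

\begin{conjecture}
Suppose that $L$ has an infinite closed interval, and let $\aleph_\alpha$ be the
supremum of the sizes of its closed intervals. Then $\dim L=\alpha+2$ if
$\alpha$ is finite, and $\dim L=\infty$ otherwise.
\end{conjecture}

The closest later work is Khusainov's. He proved that $\dim\mathbb{R}=3$
whatever the size of the continuum \cite{khus93}, and he related the dimensions
of further linear orders to cardinal arithmetic \cite{khus94}; see also the
survey \cite{husainov}. The conjecture therefore fails if the continuum
hypothesis does. This leaves the problem of what does determine $\dim L$, and
to our knowledge no answer for general $L$ has been given.

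The answer is an interpolation property which originates in lattice theory
\cite{fn}, and whose versions for arbitrary cardinals were introduced by
Fuchino, Koppelberg, and Shelah \cite{fks}.

\begin{definition}\label{fndef}
Let $\kappa$ be an infinite regular cardinal. A linear order $L$ has the
\emph{$\kappa$-Freese--Nation property}, or \emph{$\kappa$-FN}, if there is an
$f:L\to[L]^{<\kappa}$ such that
\[ f(x)\cap f(y)\cap[x,y]\neq\varnothing\quad\text{for all }x\leq y\text{ in }L. \]
We call such an $f$ a \emph{$\kappa$-FN map}.
\end{definition}

\begin{maintheorem}\label{A}
Let $L$ be a linear order and let $n\geq 0$. Then $\dim L\leq n+2$ if and only
if every closed interval of $L$ has the $\aleph_n$-FN.
\end{maintheorem}

With the description of dimensions $0$ and $1$ (Proposition \ref{low}), this
determines $\dim L$ in every case, and shows that it does not depend on $k$. It
also yields the exact relation between dimension and cardinality.

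\begin{maintheorem}\label{B}
Let $n\geq 0$ and let $\lambda$ be a cardinal. There is a linear order with
endpoints, of size $\lambda$ and dimension $n+2$, if and only if
$\aleph_n\leq\lambda\leq 2^{<\aleph_n}$.
\end{maintheorem}

\begin{maintheorem}\label{C}
The cases $\alpha=0$ and $\alpha=1$ of Mitchell's Conjecture are theorems of
$\mathsf{ZFC}$. For each $m<\omega$, the case $\alpha=m+2$ is equivalent to
$2^{\aleph_m}=\aleph_{m+1}$. The full conjecture holds if and only if
$2^{\aleph_m}=\aleph_{m+1}$ for every $m<\omega$.
\end{maintheorem}

The main step is the lower bound in Theorem \ref{A}. Suppose that
$\dim L\leq n+2$. The standard resolution of $kL$ then splits in degree $n+2$,
and we consider the sets $M\subseteq L$ closed under the splitting, in the
manner of Osofsky \cite{osofsky68} and Mitchell. A point outside $M$ cuts $M$ in
two. We show that a quotient of the resolution computes the cohomological
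dimension of this cut, shifted by two degrees. The Goblot--Mitchell theorem then
forces both sides of the cut to be small. Since this holds for closed sets of
every size, an $\aleph_n$-FN map can be assembled by induction.

The paper is organized as follows.
\begin{itemize}
\item Section \ref{cuts} introduces the modules associated with subsets and cuts.
\item Section \ref{fnsec} collects the order theory that we need.
\item Sections \ref{upper} and \ref{lower} prove the two directions of
Theorem \ref{A}.
\item Section \ref{zfc} computes examples and proves Theorem \ref{B}.
\item Section \ref{conj} proves Theorem \ref{C}.
\item Section \ref{incomp} shows that, consistently, dimension is not determined
by small suborders.
\end{itemize}

\subsection{Notations and conventions}
Linear orders are nonempty, and monotone sequences are strictly monotone. A
\emph{closed interval} of $L$ is a set $[a,b]$ with $a\leq b$ in $L$. A subset
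is \emph{bounded} if it lies in a closed interval. We write $A<B$ if each
element of $A$ is below each element of $B$. The cofinality $\cf(A)$ is $0$ if
$A$ is empty and $1$ if $A$ has a maximum; similarly for the coinitiality
$\ci(B)$. We list an element of $[M]^{j+1}$ in increasing order as
$\vec{x}=(x_0,\dots,x_j)$. Note that $2^{<\aleph_0}=\aleph_0$ and
$2^{<\aleph_{m+1}}=2^{\aleph_m}$.

For a poset $P$, a \emph{$P$-module} is a functor from $P$ to $k$-modules, and
$\pd$ denotes projective dimension. We use two results of homological algebra
without proof.

\begin{lemma}[Auslander \cite{auslander}]\label{aus}
Suppose that a $P$-module is the union of a continuous well-ordered chain of
submodules beginning at $0$, and that each successive quotient has projective
dimension at most $d$. Then the module has projective dimension at most $d$.
\end{lemma}

\begin{theorem}[Goblot \cite{goblot}, Mitchell \cite{directed}]\label{gm}
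Let $E$ be a nonempty downward directed poset and let $n\geq 0$. The constant
$E$-module $k$ has projective dimension at most $n$ if and only if $E$ has a
coinitial subset of size less than $\aleph_n$.
\end{theorem}

\section{Dimension and Interpolation}

\subsection{Subsets and cuts}\label{cuts}
Fix a linear order $L$. In this section \emph{module} means
$(L^{\mathrm{op}}\times L)$-module. For an upward closed
$E\subseteq L^{\mathrm{op}}\times L$, let $k_E$ be the submodule of the constant
module which equals $k$ on $E$ and $0$ elsewhere. When $E$ is generated by a
single pair $(x,y)$ we write $P(x,y)$ for $k_E$. This module is representable,
and hence projective.

For $M\subseteq L$ let $U(M)=k_E$, where $E$ consists of the pairs $(a,b)$ such
that $a\leq x\leq b$ for some $x\in M$. Then $U(L)=kL$,
$U(\{x\})=P(x,x)$, and $U$ takes unions to sums. Let $C(M)$ be the complex with
\[ C_j(M)=\bigoplus_{\vec{x}\in[M]^{j+1}}P(x_0,x_j) \]
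and the usual alternating sum of faces as its differential $\partial$. Its value
at $(a,b)$ is the chain complex of the full simplex on the vertex set
$M\cap[a,b]$. Hence $C(M)$ is a projective resolution of $U(M)$.

For subsets $A<B$ of $L$ let
\[ S(A,B)=U(A)\cap U(B). \]
This module is zero if $A$ or $B$ is empty.

\begin{lemma}\label{cutlemma}
Let $A<B$ be nonempty subsets of $L$ and let $n\geq 0$.
\begin{enumerate}
\item $\pd S(A,B)\leq n$ if and only if $\cf(A)<\aleph_n$ and $\ci(B)<\aleph_n$.
\item The complex $C(A\cup B)/(C(A)+C(B))$ has homology $S(A,B)$ in degree $1$,
and no other homology.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $L^-$ be the downward closure of $A$ and let $L^+$ be the upward closure
of $B$. An interval $[a,b]$ meets both $A$ and $B$ exactly when $a\in L^-$ and
$b\in L^+$. Thus $S(A,B)=k_E$ for $E=(L^-)^{\mathrm{op}}\times L^+$.

Since $E$ is upward closed, extension by zero from $E$ is exact and fully
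faithful, and it preserves sums of representable modules. It therefore preserves
projective dimension. The poset $E$ is downward directed, and the least size of
a coinitial subset is $\max\{\cf(A),\ci(B)\}$. Now apply Theorem \ref{gm}.

(2) The complex vanishes at pairs outside $E$. At $(a,b)\in E$ it is the chain
complex of a simplex relative to two disjoint nonempty faces. Its homology there
is a copy of $k$ in degree $1$, and all edges from $A$ to $B$ represent the same
generator. The structure maps preserve this generator.
\end{proof}

\subsection{The Freese--Nation properties}\label{fnsec}
Throughout this subsection $\kappa$ is an infinite regular cardinal. The link
between FN maps and the subsets defined next is due to Fuchino, Koppelberg, and
Shelah \cite{fks}, and the arguments of this subsection are adaptations of
theirs. We prove the statements in the forms that we need.

\begin{definition}
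For $M\subseteq L$ and $x\in L\setminus M$, write $M_{<x}$ and $M_{>x}$ for the
parts of $M$ below and above $x$. Write $M\leq_\kappa L$ if $\cf(M_{<x})<\kappa$
and $\ci(M_{>x})<\kappa$ for all $x\in L\setminus M$.
\end{definition}

\begin{lemma}\label{basic}
Every linear order of size at most $\kappa$ has the $\kappa$-FN. Moreover, if
$f$ is a $\kappa$-FN map on a linear order $L$, then:
\begin{enumerate}
\item $M\leq_\kappa L$ whenever $M$ is closed under $f$;
\item $L$ contains no monotone sequence of length $\kappa^+$;
\item every suborder of $L$ has the $\kappa$-FN;
\item $|L|\leq 2^{<\kappa}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first assertion, take a well-ordering $\prec$ of type at most $\kappa$
and let $f(x)=\{z\mid z\preceq x\}$. The $\prec$-lesser of $x$ and $y$ then lies
in $f(x)\cap f(y)$.

(1) Let $x\notin M$ and $y\in M_{<x}$. Any $z\in f(y)\cap f(x)\cap[y,x]$ lies in
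$M$, and hence in $M_{<x}$. So $f(x)\cap M_{<x}$ is cofinal in $M_{<x}$. The
other side is symmetric.

(2) Suppose that $\langle x_\alpha\mid\alpha<\kappa^+\rangle$ is increasing; the
decreasing case is symmetric. Let $r(z)$ be the least $\alpha$ with
$z<x_\alpha$, or $0$ if there is none. Choose $\delta<\kappa^+$ of cofinality
$\kappa$ such that $r[f(x_\alpha)]\subseteq\delta$ for all $\alpha<\delta$. Then
choose $\alpha<\delta$ above every element of $r[f(x_\delta)]\cap\delta$. If
$z\in f(x_\alpha)\cap f(x_\delta)\cap[x_\alpha,x_\delta]$, then
$\alpha<r(z)<\delta$. This contradicts the choice of $\alpha$.

(3) Let $K\subseteq L$. By (2), for each $z\in L$ there is a $D_z\subseteq K$ of
size at most $\kappa$ which contains a cofinal subset of
$\{x\in K\mid x\leq z\}$ and a coinitial subset of $\{x\in K\mid x\geq z\}$.
Well-order $D_z$ by $\prec_z$ in type at most $\kappa$. For $x\in K$ choose
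$u(x,z)\in D_z$ weakly between $x$ and $z$, and let
\[ g(x)=\bigcup_{z\in f(x)}\{u\in D_z\mid u\preceq_z u(x,z)\}. \]
By regularity, $|g(x)|<\kappa$. Given $x\leq y$ in $K$, take
$z\in f(x)\cap f(y)\cap[x,y]$. The $\prec_z$-lesser of $u(x,z)$ and $u(y,z)$
lies in $g(x)\cap g(y)\cap[x,y]$.

(4) Let $\theta=2^{<\kappa}$. As $\kappa$ is regular,
$\theta^{<\kappa}=\theta\geq\kappa$. Closing off in $\kappa$ steps, we obtain an
$f$-closed $M\subseteq L$ of size at most $\theta$ with the following property:
if $A,B\in[M]^{<\kappa}$ and some $x\in L$ satisfies $A<\{x\}<B$, then some
$x\in M$ does. Suppose that $x\in L\setminus M$. By (1) there are a cofinal
$A\subseteq M_{<x}$ and a coinitial $B\subseteq M_{>x}$ of size less than
$\kappa$. No element of $M$ lies strictly between them, a contradiction. So
$M=L$.
\end{proof}

The next lemma is a converse to item (1).

\begin{lemma}\label{assemble}
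Let $J\subseteq L$ and $F:[L]^{<\omega}\to[L]^{<\omega}$. Suppose that
$M\cap J\leq_\kappa J$ for every $M\subseteq L$ closed under $F$. Then $J$ has
the $\kappa$-FN.
\end{lemma}

\begin{proof}
We show by induction on $|M|$ that $M\cap J$ carries a $\kappa$-FN map whenever
$M$ is $F$-closed. The case $M=L$ is the lemma.

If $|M|\leq\kappa$, apply Lemma \ref{basic}. Otherwise $M$ is uncountable, so it
is the union of a continuous increasing chain of $F$-closed sets $M_\alpha$ of
smaller size. Let $f_\alpha$ be a $\kappa$-FN map on $J_\alpha=M_\alpha\cap J$.
For $x\in J_{\alpha+1}\setminus J_\alpha$ choose $D(x)\in[J_\alpha]^{<\kappa}$
containing a cofinal subset of $(J_\alpha)_{<x}$ and a coinitial subset of
$(J_\alpha)_{>x}$. Let $f=f_0$ on $J_0$, and define recursively
\[ f(x)=f_{\alpha+1}(x)\cup\bigcup_{u\in D(x)}f(u)
\qquad(x\in J_{\alpha+1}\setminus J_\alpha). \]
By regularity each $f(x)$ has size less than $\kappa$.

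We check by induction on $\alpha$ that $f\rest J_\alpha$ is a $\kappa$-FN map.
Only the successor step needs comment, so let $x\leq y$ lie in $J_{\alpha+1}$. If
both lie in $J_\alpha$, use the induction hypothesis. If neither does, use
$f_{\alpha+1}$. If only $x$ does, take $u\in D(y)$ with $x\leq u<y$. Then
$f(x)\cap f(u)$ meets $[x,u]$, and $f(u)\subseteq f(y)$. The remaining case is
symmetric.
\end{proof}

\subsection{Upper bounds}\label{upper}
Fix $n\geq 0$ and let $\kappa=\aleph_n$. We first build the module of a suborder
one point at a time.

\begin{lemma}\label{insert}
If $I\subseteq L$ has the $\kappa$-FN, then $\pd U(I)\leq n+2$.
\end{lemma}

\begin{proof}
Let $f$ be a $\kappa$-FN map on $I$ and enumerate $I$ as
$\langle y_\alpha\rangle$. The $f$-closure $N_\alpha$ of $\{y_\alpha\}$ has size
at most $\kappa$. Well-order $I$ by listing the sets
$N_\alpha\setminus\bigcup_{\beta<\alpha}N_\beta$ in turn, each in type at most
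$\kappa$.

Let $M$ be the set of predecessors of a point $x$ in this well-ordering. Unions
of $f$-closed sets are $f$-closed, so $M$ is the union of an $f$-closed set and
a set of size less than $\kappa$. Put $A=M_{<x}$ and $B=M_{>x}$. By Lemma
\ref{basic}(1), $\cf(A)<\kappa$ and $\ci(B)<\kappa$.

The module $U(\{x\})\cap U(M)$ is the sum of $S(A,\{x\})$ and $S(\{x\},B)$, and
these two intersect in $S(A,B)$. We thus have an exact sequence
\[ 0\to S(A,B)\to S(A,\{x\})\oplus S(\{x\},B)\to P(x,x)\to
\frac{U(M\cup\{x\})}{U(M)}\to 0. \]
By Lemma \ref{cutlemma}(1), its first two terms have projective dimension at
most $n$. Its last term therefore has projective dimension at most $n+2$, and
Lemma \ref{aus} applies.
\end{proof}

\begin{proof}[Proof of the ``if'' direction of Theorem \ref{A}]
Suppose that every closed interval of $L$ has the $\kappa$-FN. We exhaust $L$ by
a continuous chain of convex sets, beginning with a singleton. By Lemma
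\ref{aus}, it suffices to extend any nonempty convex $M\neq L$ to a strictly
larger convex $M'$ with $\pd\big(U(M')/U(M)\big)\leq n+2$.

Take $x\notin M$; by symmetry we may assume that $M<\{x\}$. Let
$I=\{y\leq x\mid M<\{y\}\}$ and $M'=M\cup I$. Then $M'$ is convex and
\[ U(M')/U(M)\cong U(I)/S(M,I). \]
Fix $p\in M$. The interval $[p,x]$ contains $I$ and a cofinal part of $M$.
Lemmas \ref{basic}(3) and \ref{insert} give $\pd U(I)\leq n+2$. Lemma
\ref{basic}(2) gives $\cf(M)\leq\kappa$ and $\ci(I)\leq\kappa$, so
$\pd S(M,I)\leq n+1$ by Lemma \ref{cutlemma}(1). The required bound follows.
\end{proof}

\subsection{Lower bounds}\label{lower}
Suppose that $\dim L\leq d$. The module $C_d(L)/\partial C_{d+1}(L)$ is a $d$th
syzygy of $kL$, and is therefore projective. Hence $\partial C_{d+1}(L)$ is a
direct summand of $C_d(L)$, and is itself projective. Composing a projection
onto it with a section of $\partial$, we obtain a morphism
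\[ s:C_d(L)\to C_{d+1}(L)\quad\text{with}\quad\partial s\partial=\partial. \]
Call $M\subseteq L$ \emph{$s$-closed} if $s(C_d(M))\subseteq C_{d+1}(M)$.

For $\vec{x}\in[L]^{d+1}$, the image under $s$ of the corresponding generator
lies in the value of $C_{d+1}(L)$ at $(x_0,x_d)$. It is thus a finite
combination of simplices with vertices in $[x_0,x_d]$. Let $F(\vec{x})$ be the
finite set of these vertices. We make three observations.
\begin{enumerate}
\item[(i)] Every set closed under $F$ is $s$-closed.
\item[(ii)] In particular, every convex subset of $L$ is $s$-closed.
\item[(iii)] Let $M_1,\dots,M_r$ be $s$-closed and let
$D=C(L)/\sum_i C(M_i)$. Then each $D_j$ is projective, and so is
$D_d/\partial D_{d+1}$.
\end{enumerate}
For (iii), note that $D_j$ is the sum of the modules $P(x_0,x_j)$ over those
$\vec{x}$ contained in no $M_i$. The map $s$ descends to $D$, and $\partial s$
is then an idempotent on $D_d$ with image $\partial D_{d+1}$.

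\begin{lemma}\label{key}
Let $d=n+2$ with $n\geq 0$, and let $s$ be as above. Suppose that $M$ is
$s$-closed, that $x\in L\setminus M$, and that $A=M_{<x}$ and $B=M_{>x}$ are
nonempty. Then $\cf(A)<\aleph_n$ and $\ci(B)<\aleph_n$.
\end{lemma}

\begin{proof}
Let $L^-$ be the downward closure of $A$ and let $L^+$ be the upward closure of
$B$. The sets $L\setminus L^-$ and $L\setminus L^+$ are convex, and both contain
$x$. Consider the complexes
\begin{gather*}
G'=\frac{C(M)}{C(A)+C(B)},\qquad
G=\frac{C(L)}{C(L\setminus L^+)+C(L\setminus L^-)},\\[1ex]
D=\frac{C(L)}{C(M)+C(L\setminus L^+)+C(L\setminus L^-)}.
\end{gather*}
The summands of $G$ are indexed by the simplices meeting both $L^-$ and $L^+$.
Those contained in $M$ index the summands of $G'$, and the others index the
summands of $D$. So there is an exact sequence $0\to G'\to G\to D\to 0$.

The complex $G$ is exact. Indeed, it vanishes at $(a,b)$ unless $a\in L^-$ and
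$b\in L^+$. In that case it is the chain complex of the simplex on $[a,b]$
relative to the union of two faces. These faces share the vertex $x$, so their
union is a cone.

By Lemma \ref{cutlemma}(2) and the long exact sequence, $D$ therefore has
homology $S(A,B)$ in degree $2$, and no other homology. In particular,
$D_2\to D_1\to D_0\to 0$ is an exact sequence of projectives. So
$Z=\ker(D_2\to D_1)$ is a direct summand of $D_2$, and
\[ \cdots\to D_4\to D_3\to Z\to S(A,B)\to 0 \]
is a projective resolution.

By (ii) and (iii), $D_{n+2}/\partial D_{n+3}$ is projective. If $n\geq 1$, this
module is the $n$th syzygy of the resolution above. If $n=0$, it has
$S(A,B)\cong Z/\partial D_3$ as a direct summand. In either case
$\pd S(A,B)\leq n$, and Lemma \ref{cutlemma}(1) completes the proof.
\end{proof}

\begin{proof}[Proof of the ``only if'' direction of Theorem \ref{A}]
Suppose that $\dim L\leq d=n+2$, and let $J=[p,q]$ be a closed interval. Take
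$s$ and $F$ as above. Extend $F$ to all finite sets by letting
$F(\varnothing)=\{p,q\}$ and letting all other new values be empty.

Let $M$ be $F$-closed and let $x\in J\setminus M$. Then $p,q\in M$, so $p<x<q$
and Lemma \ref{key} applies. The sets $(M\cap J)_{<x}$ and $(M\cap J)_{>x}$ are
cofinal in $M_{<x}$ and coinitial in $M_{>x}$, respectively. Hence
$M\cap J\leq_{\aleph_n}J$. By Lemma \ref{assemble}, $J$ has the $\aleph_n$-FN.
\end{proof}

The same observations recover Mitchell's description of the remaining
dimensions.

\begin{proposition}[\cite{rings}]\label{low}
We have $\dim L=0$ if and only if $L$ is a singleton, and $\dim L\leq 1$ if and
only if every closed interval of $L$ is finite.
\end{proposition}

\begin{proof}
A singleton has dimension $0$. Conversely, if $d=0$ then $s=0$, because $C_1(L)$
vanishes at each $(x,x)$. Hence $\partial=0$ on $C_1(L)$, and $L$ is a
singleton.

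If all closed intervals are finite, then the vertices of $C(L)$ and the edges
joining consecutive points form a resolution of $kL$ of length at most $1$.
Conversely, suppose that $\dim L\leq 1$, and let $L=A\cup B$ with $A<B$
nonempty. The complex $C(L)/(C(A)+C(B))$ is zero in degree $0$. By (ii), (iii),
and Lemma \ref{cutlemma}(2), $S(A,B)$ is projective. So $A$ has a maximum and
$B$ has a minimum. As the partition was arbitrary, $L$ has no bounded monotone
sequence of length $\omega$, and its closed intervals are finite.
\end{proof}

\section{Cardinality and Consistency Results}

\subsection{ZFC computations}\label{zfc}
Theorem \ref{A}, Proposition \ref{low}, and Lemma \ref{basic} have the following
immediate consequences.

\begin{corollary}\label{size}
Let $L$ be a linear order and let $n\geq 0$.
\begin{enumerate}
\item If $K$ is a suborder of $L$, then $\dim K\leq\dim L$.
\item If all closed intervals of $L$ have size at most $\aleph_n$, then
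$\dim L\leq n+2$.
\item If $\dim L\leq n+2$, then all closed intervals of $L$ have size at most
$2^{<\aleph_n}$.
\end{enumerate}
In particular, $\dim L\leq 2$ if and only if all closed intervals of $L$ are
countable.
\end{corollary}

Item (2) is Mitchell's bound. Monotone sequences give a closer estimate than
cardinality does.

\begin{corollary}\label{two}
Suppose that $L$ has an infinite closed interval. Let $\ell\leq\infty$ be the
supremum of those $m<\omega$ for which $L$ has a bounded monotone sequence of
length $\omega_m$. Then
\[ \ell+2\leq\dim L\leq\ell+3. \]
\end{corollary}

\begin{proof}
Proposition \ref{low} gives $\dim L\geq 2$. If $m\geq 1$, a closed interval
containing a monotone sequence of length $\omega_m$ fails the
$\aleph_{m-1}$-FN, by Lemma \ref{basic}(2). This gives the lower bound.

If $\ell$ is finite, then every subset $M$ of a closed interval $J$ satisfies
$M\leq_{\aleph_{\ell+1}}J$. So $J$ has the $\aleph_{\ell+1}$-FN, by Lemma
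\ref{assemble}.
\end{proof}

\begin{example}
Let $L$ be uncountable, with no monotone sequence of length $\omega_1$. Then $L$
is a countable union of closed intervals, one of which must be uncountable.
Hence $\dim L=3$. This includes Khusainov's value for $\mathbb{R}$. It applies
as well to every uncountable set of reals and every Aronszajn line.
\end{example}

By Corollaries \ref{size}(2) and \ref{two}, the ordinal $\omega_m+1$ has
dimension $m+2$. The other value allowed by Corollary \ref{two} is also
attained.

\begin{proposition}\label{lex}
For each $m<\omega$, the lexicographically ordered set ${}^{\omega_m}2$ has
dimension $m+3$.
\end{proposition}

\begin{proof}
Let $\kappa=\omega_m$. For a binary sequence $t$ of length less than $\kappa$,
write $t^*$ for its extension by zeros to length $\kappa$. The order
${}^\kappa 2$ has endpoints, so we must show that it has the $\kappa^+$-FN but
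not the $\kappa$-FN.

The map
$x\mapsto\{x\}\cup\{((x\rest\xi)^\frown 1)^*\mid\xi<\kappa\}$ is a $\kappa^+$-FN
map: for $x<y$, take $\xi$ to be the first place at which they differ.

Suppose now that $f$ is a $\kappa$-FN map. We build a continuous increasing
chain $\langle t_\xi\mid\xi<\kappa\rangle$ in ${}^{<\kappa}2$, starting from the
empty sequence. The sequence $t_\xi{}^\frown 1$ has $\kappa$ pairwise
incomparable extensions in ${}^{<\kappa}2$. Let $t_{\xi+1}$ be one which no
member of $f(t_\xi^*)$ extends.

Let $x=\bigcup_{\xi<\kappa}t_\xi$, and for each $\xi$ take
$z_\xi\in f(t_\xi^*)\cap f(x)\cap[t_\xi^*,x]$. Then $z_\xi$ extends $t_\xi$ but
not $t_{\xi+1}$. The points $z_\xi$ are therefore distinct, which contradicts
$|f(x)|<\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $L$ have endpoints and dimension $n+2$. Corollary \ref{size}(3) gives
$|L|\leq 2^{<\aleph_n}$. We have $|L|\geq\aleph_n$ by Proposition \ref{low} if
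$n=0$, and by Corollary \ref{size}(2) otherwise.

Conversely, let $\aleph_n\leq\lambda\leq 2^{<\aleph_n}$. If $n=0$, take
$\omega+1$. If $n\geq 1$, let $K\subseteq{}^{\omega_{n-1}}2$ have size $\lambda$
and contain both endpoints. By Proposition \ref{lex}, Theorem \ref{A}, and Lemma
\ref{basic}, both $K$ and $\omega_n+1$ have the $\aleph_n$-FN. So does the order
$L$ consisting of $\omega_n+1$ followed by $K$: combine the two maps and add the
least point of $K$ to every value. Hence $\dim L\leq n+2$, and Corollary
\ref{two} gives equality.
\end{proof}

\subsection{Mitchell's Conjecture}\label{conj}
It remains only to compare the two bounds of Corollary \ref{size}.

\begin{proof}[Proof of Theorem \ref{C}]
Let $L$ and $\alpha$ be as in the conjecture. For finite $\alpha$ we always have
$2\leq\dim L\leq\alpha+2$, which settles $\alpha=0$. If $\alpha=1$, then some
closed interval is uncountable, so $\dim L=3$.

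Let $\alpha=m+2$. If $2^{\aleph_m}=\aleph_{m+1}$, then Corollary \ref{size}(3)
excludes $\dim L\leq m+3$, so $\dim L=m+4$ as conjectured. If instead
$2^{\aleph_m}\geq\aleph_{m+2}$, then Theorem \ref{B} gives an order with
endpoints, of size $\aleph_{m+2}$ and dimension $m+3$. This is a counterexample.

Finally, suppose that $2^{\aleph_m}=\aleph_{m+1}$ for all $m<\omega$. By
Corollary \ref{size}(3), finite dimension then implies that $\alpha$ is finite.
So the cases $\alpha\geq\omega$ hold as well.
\end{proof}

\subsection{Incompactness}\label{incomp}
By Corollary \ref{size}, an order of dimension at least $3$ always has a
suborder of size $\aleph_1$ and dimension $3$. The corresponding statement one
dimension higher is independent of $\mathsf{ZFC}$.

Recall that a stationary $S\subseteq\lambda$ is \emph{non-reflecting} if
$S\cap\gamma$ is nonstationary in $\gamma$ for each $\gamma<\lambda$ of
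uncountable cofinality. The use of ladders on such a set is a standard way of
building almost free objects.

\begin{theorem}\label{ladder}
Let $\lambda$ be regular with $\aleph_2\leq\lambda\leq 2^{\aleph_0}$. Let
$S\subseteq\lambda$ be a non-reflecting stationary set of ordinals of cofinality
$\omega_1$, and for $\delta\in S$ let $c_\delta:\omega_1\to\delta$ be increasing
and cofinal. Suppose that for each $\alpha<\lambda$ the set
\[ T_\alpha=\{c_\delta\rest\xi\mid\delta\in S,\ \xi<\omega_1,\
c_\delta[\xi]\subseteq\alpha\} \]
has size less than $\lambda$. Then there is a linear order of size $\lambda$ and
dimension $4$ all of whose suborders of smaller size have dimension at most $3$.
\end{theorem}

\begin{proof}
Fix an injection of $\lambda$ into the real interval $(0,1)$, and use it to
regard each $c_\delta$ as a sequence of reals. Order
${}^{\leq\omega_1}\mathbb{R}$ lexicographically, with each sequence preceding
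its proper extensions. Let
\[ L=\{c_\delta\mid\delta\in S\}\cup\bigcup_{\alpha<\lambda}T_\alpha
\cup\{\langle 1\rangle\}. \]
This order has size $\lambda$. Its endpoints are the empty sequence and
$\langle 1\rangle$.

\begin{claim}
$L$ does not have the $\aleph_1$-FN.
\end{claim}

\begin{proof}
Suppose that $f$ is an $\aleph_1$-FN map. The sets $T_\alpha$ have size less
than $\lambda$ and $S$ is stationary. So there is a $\delta\in S$ such that
$\gamma<\delta$ whenever $c_\gamma\in f(t)$ for some
$t\in\bigcup_{\alpha<\delta}T_\alpha$. In particular
$c_\delta\notin f(c_\delta\rest\xi)$ for all $\xi<\omega_1$.

It follows that $f(c_\delta)$ meets each half-open interval
$[c_\delta\rest\xi,c_\delta)$. But the points $c_\delta\rest\xi$ form an
increasing $\omega_1$-sequence cofinal below $c_\delta$. So $f(c_\delta)$ is
uncountable, a contradiction.
\end{proof}

\begin{claim}\label{choice}
For all $\beta<\gamma<\lambda$ there is a finite-to-one map which assigns to
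each $\delta\in S\cap(\beta,\gamma]$ an ordinal above $\beta$ in the range of
$c_\delta$.
\end{claim}

\begin{proof}
We use induction on $\gamma$. Successor steps add no element of $S$. For limit
$\gamma$, choose a continuous increasing sequence $\langle\gamma_i\rangle$
cofinal in $\gamma$, with $\gamma_0=\beta$, whose limit terms lie outside $S$.
Each $\delta\in S\cap(\beta,\gamma)$ lies in some $(\gamma_i,\gamma_{i+1}]$. The
maps for these intervals have disjoint ranges. Take their union, and if
$\gamma\in S$ give it any permitted value.
\end{proof}

Fix $0<\gamma<\lambda$ and let
$K={}^{<\omega_1}\mathbb{R}\cup\{c_\delta\mid\delta\in S\cap\gamma\}$. For
$x=c_\delta\in K$, let $\bar{x}$ be the initial segment of $c_\delta$ ending
with the ordinal given by Claim \ref{choice} for $\beta=0$. For all other
$x\in K$ let $\bar{x}=x$. The map $x\mapsto\bar{x}$ is finite-to-one, so each
set
\[ f(x)=\{y\in K\mid\bar{y}\subseteq\bar{x}\}\cup
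\{(\bar{x}\rest\xi)^\frown q\mid\xi\in\operatorname{dom}(\bar{x}),\
q\in\mathbb{Q}\} \]
is countable.

Let $x\leq y$ in $K$. If one of $\bar{x}$ and $\bar{y}$ extends the other, then
$x$ or $y$ lies in $f(x)\cap f(y)$. Otherwise they first differ at some $\xi$.
For any rational $q$ with $x(\xi)<q<y(\xi)$, the sequence
$(\bar{x}\rest\xi)^\frown q$ then lies in $f(x)\cap f(y)\cap[x,y]$. So $K$ has
the $\aleph_1$-FN. Every suborder of $L$ of size less than $\lambda$ lies in
such a $K$, and hence has dimension at most $3$.

Finally, take $K={}^{\leq\omega_1}\mathbb{R}$ and $\bar{x}=x$ for all $x$. The
same formula then defines an $\aleph_2$-FN map. So $\dim L\leq 4$, and the first
claim gives equality.
\end{proof}

\begin{corollary}
Under the continuum hypothesis, every linear order of dimension at least $4$ has
a suborder of size $\aleph_2$ and dimension $4$. On the other hand, it is
consistent relative to $\mathsf{ZFC}$ that for each finite $m\geq 2$ some linear
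order of size $\aleph_m$ has dimension $4$ while all of its smaller suborders
have dimension at most $3$.
\end{corollary}

\begin{proof}
An order of dimension at least $4$ has a closed interval of size at least
$\aleph_2$. It thus has a suborder of size $\aleph_2$ with endpoints. Under the
continuum hypothesis this suborder has dimension $4$, by Theorem \ref{C}.

For the second assertion, begin in the constructible universe. By Jensen
\cite{jensen}, each $\aleph_m$ with $2\leq m<\omega$ there has a non-reflecting
stationary subset consisting of ordinals of cofinality $\omega_1$. Choose the
sequences $c_\delta$ arbitrarily. The generalized continuum hypothesis gives
$|T_\alpha|\leq\aleph_{m-1}^{\aleph_0}<\aleph_m$.

Now add $\aleph_{\omega+1}$ Cohen reals. This ccc forcing preserves cardinals,
cofinalities, stationarity, and non-reflection, and it leaves the sets
$T_\alpha$ unchanged. Theorem \ref{ladder} applies in the extension.
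\end{proof}

\section{Conclusion and questions}

The table below collects some of the values computed above. Each entry in its
last column is a theorem of $\mathsf{ZFC}$, valid over every nonzero commutative
ring.

\begin{center}
\medskip
\begin{tabular}{l|c|c}
linear order & size & dimension\\ \hline
$\mathbb{Z}$ & $\aleph_0$ & $1$\\
$\mathbb{Q}$ & $\aleph_0$ & $2$\\
an Aronszajn line & $\aleph_1$ & $3$\\
an uncountable set of reals & from $\aleph_1$ to $2^{\aleph_0}$ & $3$\\
$\omega_m+1$ & $\aleph_m$ & $m+2$\\
${}^{\omega_m}2$ & $2^{\aleph_m}$ & $m+3$\\
$\omega_\omega+1$ & $\aleph_\omega$ & $\infty$
\end{tabular}
\medskip
\end{center}

Our reflection result used the continuum hypothesis in order to reduce dimension
to cardinality. We do not know whether that hypothesis is necessary.

\begin{question}
Is it consistent with $2^{\aleph_0}>\aleph_1$ that every linear order of
dimension at least $4$ has a suborder of size $\aleph_2$ and dimension $4$?
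\end{question}

The Freese--Nation properties make sense for all posets, but Lemma \ref{key}
depends on the fact that a point of a linear order has only two sides.

\begin{question}
Is there an interpolation property which determines the Hochschild--Mitchell
dimension of every finite product of linear orders, or of every distributive
lattice of finite breadth?
\end{question}

\end{document}
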